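\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Mk}{\mathcal{M}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\one}{\mathbf{1}}

\title[A sharp complexity threshold for soficity]{A sharp complexity threshold for the soficity of multidimensional subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every sofic subshift is effective, but for $d\ge2$ no characterization is known of the effective $\Z^d$ subshifts that are sofic. We determine the polynomial growth rates at which the two classes coincide: all effective $\Z^d$ subshifts with $O(n^c)$ cubic patterns of side $n$ are sofic if and only if $c<d^2$.

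The positive part follows from a more general soficity criterion, which only counts subpatterns and assumes neither a hierarchical structure nor a bound on computation time. We also prove that an effective subshift is sofic when its boxes of side at most $n$ have $O(n^c)$ extender sets for some $c<d(d-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{subshift} is the set of colorings of $\Z^d$, by a finite alphabet, that avoid a given family of finite patterns. Three classes of subshifts can be specified by finite data. A subshift is
\begin{enumerate}
\item \emph{of finite type} (an SFT) when the family can be taken finite;
\item \emph{sofic} when it is obtained from an SFT by renaming, and possibly merging, letters;
\item \emph{effective} when the family can be listed by an algorithm.
\end{enumerate}
Each class is strictly contained in the next. Effectiveness is usually easy to check. Soficity asks whether the constraints can be enforced by local rules with hidden decorations, and is much harder to recognize. This article asks when it can be deduced from counting alone.

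\subsection{Soficity}
On $\Z$, the sofic subshifts are those with a regular language \cite{Wei73}. For $d\ge2$, our knowledge consists largely of families of examples. Among the sofic ones are substitutive subshifts \cite{Moz89}, periodic lifts of effective subshifts \cite{Hoc09,DRS12,AS13}, seas of squares \cite{Wes17}, and effective $\Z^2$ subshifts with $O(n^\alpha)$ non-blank symbols per square of side $n$, where $\alpha<1$ \cite{Des21}. Proofs of non-soficity exploit the fact that, in an SFT, a cube of side $N$ interacts with its complement through $O(N^{d-1})$ bits; see for instance \cite{KM13,GJ15,DR22}.

\subsection{Counting patterns and extender sets}
The \emph{extender set} of a pattern is the set of ways to complete it into a configuration. A $\Z$ subshift is sofic exactly when the number of extender sets of its words of length $n$ is bounded \cite{OP16}. There are two ways in which this could generalize.

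First, having many extender sets could prevent soficity. This fails. Destombes and Romashchenko \cite{DR22} found a sofic subshift with the largest possible order of growth. Callard, Paviet Salomon and Vanier \cite{CPV}, whose article is our starting point, then proved that sofic and effective $\Z^d$ subshifts realize the same extender entropies and extender entropy dimensions for $d\geq2$.

Second, having few extender sets, or few patterns, could force soficity. Ormes and Pavlov \cite{OP16} proved that a $\Z^d$ subshift is sofic if for some $n$ its cubes of side $n$ have at most $n$ extender sets. Any larger bound requires a computability hypothesis, because the uncountably many lifts of Sturmian subshifts have $n+1$ patterns of side $n$. Even for effective subshifts a polynomial bound is not enough: \cite{DR22} constructs a non-sofic effective $\Z^2$ subshift with polynomially many patterns. This leaves open the growth rate at which the two classes begin to differ.

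\subsection{Computational aspects of soficity}
The example of \cite{DR22} has patterns with short descriptions, but these descriptions are too slow to decode. Accordingly, general sufficient conditions for soficity involve time bounds. The closest to our work is due to Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV}, and builds on the fixed-point method of \cite{DRS12}. In the planar form quoted in \cite{CPV}, it applies to subshifts presented by a hierarchy of substitutions whose symbols at scale $N$ have $O(N^\alpha)$ bits and are processed in time $O(N^\alpha)$, with $\alpha<1$. To use such a criterion, one has to find an efficient hierarchy. We show that one exists automatically when there are few enough patterns.

\subsection{Results}
Let $P_X(n)$ be the number of cubic patterns of side $n$ in a subshift $X$. Our main result gives the exact exponent at which sofic and effective subshifts separate.

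\begin{mainthm}\label{thm:threshold}
Let $d\ge2$.
\begin{enumerate}
\item If $c<d^2$, every effective $\Z^d$ subshift with $P_X(n)=O(n^c)$ is sofic.
\item There is a non-sofic subshift $X\subseteq\{0,1\}^{\Z^d}$ with decidable language and $P_X(n)=O(n^{d^2})$.
\end{enumerate}
\end{mainthm}

The threshold is thus $n^4$ on $\Z^2$ and $n^9$ on $\Z^3$. The statement also holds for $d=1$, by the Morse--Hedlund theorem and the Fibonacci subshift. Part (1) is a consequence of the next criterion, which also applies to subshifts of superpolynomial complexity. For a pattern or configuration $w$, let $P_w(n)$ be the number of distinct cubic patterns of side $n$ that appear in $w$.

\begin{mainthm}\label{thm:criterion}
Let $d\ge2$ and let $X$ be an effective $\Z^d$ subshift. Suppose that there are $C$ and $0\le\alpha<d-1$ such that every cubic pattern $w$ of $X$, of any side $N$, satisfies
\[ P_w(n)\le C\,n^dN^\alpha\qquad\text{for all }1\le n\le N. \]
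Then $X$ is sofic. This is false for $\alpha=d-1$.
\end{mainthm}

The same method applies to extender sets, and hence to subshifts of positive entropy. Let $\Ext_X(n)$ be the largest number of extender sets of a box whose sides are at most $n$.

\begin{mainthm}\label{thm:extender}
Let $d\ge2$. If $c<d(d-1)/2$, every effective $\Z^d$ subshift with $\Ext_X(n)=O(n^c)$ is sofic. This is false for $c=d^2$.
\end{mainthm}

The critical exponent for extender sets is therefore of order $d^2$, but we do not determine it exactly. Our lower bound exceeds the exponent $1$ of \cite{OP16} only for $d\ge3$.

\begin{center}
\medskip
\begin{tabular}{lcc}
\toprule
Hypothesis on an effective $\Z^d$ subshift & Always sofic & Not always sofic\\
\midrule
$P_X(n)=O(n^c)$ & $c<d^2$ & $c\ge d^2$\\
$P_w(n)=O(n^dN^\alpha)$ & $\alpha<d-1$ & $\alpha\ge d-1$\\
$\Ext_X(n)=O(n^c)$ & $c<d(d-1)/2$ & $c\ge d^2$\\
\bottomrule
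\end{tabular}
\medskip
\end{center}

Section~\ref{sec:circuits} derives soficity from a hierarchy of small circuits, and Section~\ref{sec:grammars} obtains such circuits from small grammars. Section~\ref{sec:patterns} builds these grammars from pattern counts and proves Theorems~\ref{thm:threshold} and~\ref{thm:criterion}. Section~\ref{sec:extender} proves Theorem~\ref{thm:extender}.

\section{Definitions}

\subsection{Subshifts}
Throughout, $d\ge2$, $[n]=\{0,\dots,n-1\}$ and $\one=(1,\dots,1)$. The standard basis of $\Z^d$ is $e_1,\dots,e_d$, and distances are taken in the supremum norm. A \emph{box} is a product of finite intervals.

A \emph{pattern} over a finite alphabet $\A$ is a coloring of a finite subset of $\Z^d$. It is \emph{admissible} in a subshift $X\subseteq\A^{\Z^d}$ if it appears, up to translation, in a configuration of $X$. We write $\Lang(X)$ for the set of admissible patterns and $\Lang_n(X)$ for those with domain $[n]^d$, so that $P_X(n)=|\Lang_n(X)|$.

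\begin{defi}[Extender set]
The extender set of a pattern $w\in\A^D$ is
\[ E_X(w)=\{y\in\A^{\Z^d\setminus D}\mid y\sqcup w\in X\}. \]
The extender sets of a domain $D$ are the sets $E_X(w)$ for admissible $w\in\A^D$.
\end{defi}

Sofic subshifts are closed under finite products, under imposing finitely many local rules, and under projections. Each of them is a letter-by-letter image of an SFT whose rules only involve pairs of adjacent sites. We use two classical theorems.

\begin{thm}[\cite{Moz89}]\label{thm:mozes}
Let $\sigma$ be a substitution that maps each letter to a $2\times2$ pattern. The $\Z^2$ configurations all of whose finite patterns appear in iterates $\sigma^k(a)$ form a sofic subshift.
\end{thm}

\begin{thm}[\cite{DRS12,AS13}, after \cite{Hoc09}]\label{thm:lift}
Let $Y$ be an effective $\Z^m$ subshift with $1\le m<d$. Extending its configurations to $\Z^d$, constantly along the other $d-m$ axes, gives a sofic subshift.
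\end{thm}

\subsection{Computability notions}
If $X$ is effective, then the set of all patterns outside $\Lang(X)$ is computably enumerable, by compactness.

A \emph{circuit} is a nondeterministic Boolean circuit of fan-in two: it accepts an input if some value of its auxiliary bits makes it output $1$. Its \emph{size} counts its gates and input bits. A sequence of circuits is \emph{computable} if an algorithm prints the $k$th circuit on input $k$, in any amount of time.

A list of $s$ records of $t$ bits can be sorted by a circuit of size $O(st\log^2s)$ \cite{Bat68}. By sorting and comparing consecutive records, a circuit of this size can check that every record of one list occurs in another list. It can also check that a list of pairs is the graph of a function.

\section{Soficity from small circuits}\label{sec:circuits}

Fix $0\le\alpha<d-1$, and choose $b=2^r$ so large that
\begin{equation}\label{eq:base}
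b\ge d+2\qquad\text{and}\qquad (r-1)(d-1)>r\alpha.
\end{equation}
The \emph{blocks of level $j$} of $[b^k]^d$ are its subcubes of the form $b^jz+[b^j]^d$. A block of level $j+1$ consists of $b^d$ blocks of level $j$, and each of them has an \emph{index} in $[b]^d$ giving its position.

\begin{defi}[Verifier]
A \emph{verifier} consists of sets of \emph{states} $S_k=\{0,1\}^{s_k}$ for $k\ge0$, relations $\Psi_k\subseteq S_{k+1}\times[b]^d\times S_k$, and a map $\pi\colon S_0\to\A$.

A \emph{run} on a pattern $w\in\A^{[b^k]^d}$ gives each block of level $j\le k$ a state in $S_j$, subject to two conditions. The map $\pi$ sends the states of level $0$ to the letters of $w$. If a block of level $j<k$ has index $i$ and state $\tau$, and the block of level $j+1$ containing it has state $\tau'$, then $(\tau',i,\tau)\in\Psi_j$.
\end{defi}

\begin{prop}\label{prop:circuits}
Let $X$ be a $\Z^d$ subshift. Suppose that there is a verifier whose relations $\Psi_k$ are accepted by a computable sequence of circuits of size $O(b^{\alpha k})$, and such that:
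\begin{enumerate}
\item[(C)] for all $k$, every pattern of $\Lang_{b^k}(X)$ has a run;
\item[(S)] for all $j$ and every non-admissible $u\in\A^{[b^j]^d}$, there is $k\ge j$ such that no pattern on $[b^k]^d$ that has a run carries $u$ on a block of level $j$.
\end{enumerate}
Then $X$ is sofic.
\end{prop}

This is a variant of the criterion of \cite{CGPV}, and we claim no novelty for the underlying principle. We prove the form that we need directly from Theorems~\ref{thm:mozes} and~\ref{thm:lift}. The lift theorem will supply the wiring of all the circuits, and the $k$th circuit will be evaluated on a grid of mesh $2^{k+1}$.

\subsection{Preliminary: nested grids}
Let $\Z_2$ be the ring of $2$-adic integers and $\nu$ its valuation. Given an \emph{origin} $\omega\in(\Z_2)^d$, the \emph{heights} of a site $z\in\Z^d$ are the numbers $\nu(z_i-\omega_i)\in\N\cup\{\infty\}$. The sites whose $d$ heights all equal $k$ form a grid
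\[ \Gamma_k=\{z\mid z\equiv\omega+2^k\one \bmod 2^{k+1}\}. \]
Each $z\in\Gamma_k$ has a unique \emph{parent} in $\Gamma_{k+1}\cap(z+\{-2^k,2^k\}^d)$.

The finite heights modulo $3$ determine the origin. Indeed, if $\nu(\omega_i-\omega'_i)=m<\infty$, then an integer of height $m+1$ for $\omega_i$ has height $m$ for $\omega'_i$.

\begin{clm}\label{clm:grids}
There is a sofic subshift each of whose configurations has an origin $\omega$, and in which every $\omega\in(\Z_2\setminus\Z)^d$ occurs, with the following property. Let the sites of $\bigcup_k\Gamma_k$ carry symbols from a finite set. Using additional layers and local rules, one can impose any constraint between neighbors in $\Gamma_k$, and any constraint between a site of $\Gamma_k$ and its parent, provided that these constraints do not depend on $k$.
\end{clm}

\begin{proof}
For $x,y\ge1$, let $\rho(x,y)$ record the parities of $x$ and $y$, the residues of $\nu(x)$ and $\nu(y)$ modulo $3$, and the difference $\nu(y)-\nu(x)$ truncated to $[-2,2]$. For $i,j\in\{0,1\}$, the value $\rho(2x+i,2y+j)$ depends only on $i$, $j$ and $\rho(x,y)$. This defines a $2\times2$ substitution, whose subshift is sofic by Theorem~\ref{thm:mozes}.

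Every configuration of this subshift is a limit of translates of $\rho$. By compactness it has an origin in $(\Z_2)^2$, for which it displays each finite height modulo $3$, and also the truncated difference whenever at least one height is finite. Conversely, take an origin with no integer coordinate. Every finite window of the corresponding array appears in a high iterate of $\rho(1,1)$, so this origin occurs.

Take one copy of this subshift for each pair of axes of $\Z^d$, constant along the other axes. Require the copies to display the same heights modulo $3$, so that they share an origin.

An axis-parallel line that meets $\Gamma_k$ meets no other grid, since $d\ge2$. Its sites in $\Gamma_k$ are those where all heights are equal, which is visible locally. A wire along the line can therefore carry a symbol from each such site to the next.

For parents, let $\Lambda_k$ be the set of sites whose heights all lie in $\{k,k+1\}$. It is the disjoint union of the clusters $z+\{-2^k,0,2^k\}^d$ for $z\in\Gamma_{k+1}$, and each cluster contains the children of its center. We copy the symbol of the center to the whole cluster, as follows. An axis-parallel line meets $\Lambda_k$ for at most two values of $k$. These are consecutive, hence distinguished modulo $3$, and the line gets one wire for each. The wire is cut where the height of the running coordinate exceeds $k+1$, and is constant between cuts. Each segment then joins exactly three sites of one cluster. All the required comparisons of heights are displayed at each site.
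\end{proof}

Sites with an infinite height play no part in what follows.

\subsection{Preliminary: evaluating a circuit on a face}
The \emph{board} of the cube $[M]^d$ is its face $[M]^{d-1}\times\{0\}$. We call $e_d$ the upward direction. Each site of the board holds a fixed number of bits, one on each of several \emph{tracks}. It also holds an \emph{instruction} from a fixed finite set. An instruction can impose any relation between the bits of its site, and can place the marks used below.

\begin{lem}\label{lem:board}
There are local rules and a constant $c_0>0$ with the following property. Let $m\ge2$ be a power of two with $2dm\log_2m\le M$. Take a circuit of size at most $c_0m^{d-1}$, and assign its inputs to distinct sites of the corner $[m]^{d-1}$ of the board. One can compute instructions such that given bits at the input sites extend to a valid coloring of $[M]^d$ if and only if the circuit accepts them.
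\end{lem}

\begin{proof}
\emph{Palindromes.} Fix a track and an axis $i<d$. Suppose that, on each line of the board parallel to $e_i$, the instructions mark the ends and the middles of some disjoint intervals of even length. Local rules can force the track to be a palindrome on each interval. Every site sends its bit and its marks along the two diagonals $e_d\pm e_i$. The two middle columns of an interval carry a flag upward. While the flag is on, the right-moving bit in the left column must equal the left-moving bit in the right column. The flag is switched off once the signal from the left end of the interval has been compared. All of this takes place inside the cube.

\emph{Permutations.} Put $\mu=(d-1)\log_2m$. Along $e_1$, place consecutive cubes $Q_0,\dots,Q_{2\mu}$ of side $m$ in the board, with $Q_0=[m]^{d-1}$. They fit because $2\mu+1\le2d\log_2m$. Address the sites of each $Q_t$ by $\mathbb F_2^\mu$ using binary coordinates, with the first coordinate reversed when $t$ is odd.

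Palindromes on $Q_t\cup Q_{t+1}$ copy a bit from each address of $Q_t$ to the same address of $Q_{t+1}$. One track serves all even $t$, and another all odd $t$.

Inside $Q_t$, reflecting all dyadic intervals of length $2^j$ along the axis $i$ complements the last $j$ bits of the $i$th coordinate. This adds a fixed vector to the addresses, and the $\mu$ vectors obtained in this way form a basis $f_1,\dots,f_\mu$ of $\mathbb F_2^\mu$. Fix one basis vector $f$ for $Q_t$. With two more tracks, the sites with addresses $a$ and $a+f$ can read each other's bits, and their instructions decide whether they exchange them.

By Bene\v{s}'s theorem \cite{Ben64}, every permutation of $\mathbb F_2^\mu$ is a product of $2\mu-1$ rounds of such exchanges, along $f_1,\dots,f_\mu,\dots,f_1$. A fixed number of tracks therefore connects the sites of $Q_0$ to those of $Q_{2\mu}$ by any prescribed bijection.

\emph{Circuits.} At the cost of a constant factor in size, the circuit has fan-out at most two. Each gate is then a constraint on at most three wires, and we require the output to be $1$. Put the gates on $Q_0$, with the inputs at their assigned sites. Subdivide each wire by an equality constraint, and put these constraints on $Q_{2\mu}$. The resulting bipartite graph has degree at most three, so it is a union of three matchings. Realize each matching on its own tracks.
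\end{proof}

\subsection{Construction: the sofic cover}
We now prove Proposition~\ref{prop:circuits}. Given an origin $\omega$, the blocks of level $k$ of $\Z^d$ are the cubes $z+[b^k]^d$ with $z\equiv\omega\bmod b^k$. For $k\ge1$, such a block meets $\Gamma_k$ in a cube with
\[ M_k=b^k/2^{k+1}=2^{(r-1)k-1} \]
sites per side. We apply Lemma~\ref{lem:board} to this cube, using Claim~\ref{clm:grids} to impose its rules. For large $k$, let $m_k$ be the largest power of two with $2dm_k\log_2m_k\le M_k$. Then $m_k\le M_k/4$ and $M_k=O(km_k)$. By \eqref{eq:base}, the circuit for $\Psi_k$ has size $o(m_k^{d-1})$. Fix $k_0$ so large that everything below fits for $k\ge k_0$.

\smallskip
\emph{States.} The state of a block of level $k\ge k_0$ is written on a special \emph{export track} of its board. It occupies distinct sites $p_{k,1},\dots,p_{k,s_k}$ of $[m_{k-1}/2]^{d-1}$, all with odd coordinates.

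Along each axis, cut the lines of the board into $b$ segments of length $M_k/b=M_{k-1}/2$. Using auxiliary tracks, require the export track to be a palindrome on each segment, and on each union of two consecutive segments. The track is then $M_{k-1}/2$-periodic along each axis, while its values on $[M_{k-1}/4]^{d-1}$ remain free. Copy it upward along the columns of $\Gamma_k$, through the whole block.

By this periodicity, in any block of level $k$, the parent of the board site $2p_{k+1,h}$ holds the $h$th bit of the state of the enclosing block of level $k+1$. The board thus has both states available at distinct sites of $[m_k]^{d-1}$. The index of the block will be displayed at all its sites of $\Gamma_k$. We choose the instructions of Lemma~\ref{lem:board} so as to check $\Psi_k$ on these inputs.

\smallskip
\emph{Instructions.} Label each hyperplane $z_i=t$ of finite height $k$ with the following information:
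\begin{itemize}
\item whether $k<k_0$, $k=k_0$ or $k>k_0$;
\item whether it is the first hyperplane of height $k$ in its blocks of level $k$;
\item the $i$th coordinate of the index of these blocks.
\end{itemize}
Label each upward line that meets $\Gamma_k$, for $k\ge k_0$, with the instruction of the board sites on it. This makes sense because all blocks of level $k$ use the same instructions.

Together with the heights modulo $3$, these labels form $d$ configurations of dimension $1$ and one of dimension $d-1$. For each $K$, the positions of height at most $K$ and their labels are computable from $\omega\bmod b^{K+1}$. Forbid a finite pattern when, for some $K$, it disagrees with each of these finitely many possibilities. This defines effective subshifts whose configurations are those that are correctly labeled, at all finite heights, for some origin. Their lifts to $\Z^d$ are sofic by Theorem~\ref{thm:lift}. We superimpose them on the subshift of Claim~\ref{clm:grids}, and match the origins through the heights modulo $3$.

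\smallskip
\emph{Letters.} Add a layer $x\in\A^{\Z^d}$. On each block of level $k_0$, require $x$ to have a run whose top state is the one written on the board. This is a rule of bounded range.

\smallskip
\emph{Shifted copies.} Condition (S) only concerns blocks, and a finite set of sites need not lie in any block. We therefore superimpose $d+1$ copies of the construction over the same $x$, with origins
\[ \omega+j\theta\one\quad(0\le j\le d),\qquad \theta=1+b+b^2+\cdots\in\Z_2. \]
To enforce this relation between the origins, we put the labels of all the copies in the same effective subshifts.

At level $k$, the copies are shifted by the multiples $j(b^k-1)/(b-1)$. Since $b\ge d+2$, these are at mutual distance at least $b^{k-1}$ modulo $b^k$. Along each axis, a cube of side $b^{k-1}$ is thus cut by the level-$k$ blocks of at most one copy. There are $d$ axes and $d+1$ copies, so the cube lies in a block of some copy.

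\begin{proof}[End of the proof of Proposition~\ref{prop:circuits}]
The construction defines a sofic subshift. We check that its projection to the layer $x$ is $X$.

In a valid configuration, $x$ has a run on every block of every copy. By (S), all these blocks carry admissible patterns. Every finite set lies in one of them, so $x\in X$.

Conversely, let $x\in X$. Choose $\omega$ so that none of the $d+1$ origins has an integer coordinate. In each copy, the blocks containing a given site then exhaust $\Z^d$. By (C) and compactness, we can give states to all the blocks so that every relation $\Psi_k$ holds and the states of level $0$ project to $x$. Lemma~\ref{lem:board} provides the remaining layers.
\end{proof}

\section{Soficity from small grammars}\label{sec:grammars}

We double boxes along the axes in turn. Put $B_0=\{0\}$ and
\[ B_{\ell+1}=B_\ell\cup(B_\ell+v_\ell),\qquad v_\ell=2^{\lfloor\ell/d\rfloor}e_{1+(\ell\bmod d)}, \]
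so that $B_{dk}=[2^k]^d$. In the following grammars, a single rule can describe many translates of a pattern.

\begin{defi}[Sliding grammar]
A \emph{sliding grammar} has a set of \emph{labels}, each with a level in $\N$. A \emph{symbol} is a pair $(a,o)$ of a label $a$ and an \emph{offset} $o\in\Z^d$. Symbols of level $\ell$ generate patterns on $B_\ell$ by means of two kinds of rules, in which $Q\subseteq\Z^d$ is a box.
\begin{itemize}
\item A rule of level $0$ has the form $(a,Q)\to c$, with $a$ of level $0$ and $c\in\A$. For $o\in Q$, it lets $(a,o)$ generate the letter $c$.
\item A rule of level $\ell+1$ has the form $(a,Q)\to(a_0,t_0)(a_1,t_1)$, with $a$ of level $\ell+1$, with $a_0,a_1$ of level $\ell$, and with $t_0,t_1\in\Z^d$. Suppose that $o\in Q$ and that $(a_\varepsilon,o+t_\varepsilon)$ generates $w_\varepsilon$ for $\varepsilon=0,1$. Then $(a,o)$ generates the pattern with $w_0$ on $B_\ell$ and $w_1$ on $B_\ell+v_\ell$.
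\end{itemize}
All coordinates in a rule of level $\ell$ must have absolute value at most $100\cdot2^\ell$. The grammar is \emph{sound} for $X$ if its symbols only generate patterns of $\Lang(X)$.
\end{defi}

A \emph{derivation} of a pattern is the binary tree of the symbols and rules used to generate it.

\begin{prop}\label{prop:grammars}
Let $X$ be an effective $\Z^d$ subshift, let $C>0$ and let $0\le\beta<d-1$. Suppose that, for all $k$, every $w\in\Lang_{2^k}(X)$ has a derivation in some sound sliding grammar such that the subtree of each node of level $dj$ uses at most $C2^{\beta j}$ distinct rules. Then $X$ is sofic.
\end{prop}

The grammars need not be computable. Each block guesses its rules and passes them to the enclosing block, and soundness is tested at much larger scales.

\begin{proof}
We may assume that $C$ and $\beta$ are rational. Fix $\alpha$ with $\beta<\alpha<d-1$, and $b=2^r$ as in \eqref{eq:base}. Let $u_1,u_2,\dots$ be a computable enumeration of the non-admissible patterns on the boxes $B_\ell$. If there are none, $X$ is a full shift.

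\smallskip
\emph{The verifier.} A state of level $k$ encodes a pair $(D,T)$. Here $D$ is a list of at most $Cb^{\beta k}$ rules of levels at most $rdk$, with labels numbered by integers at most $3Cb^{\beta k}$. The tree $T$ consists of a root symbol of level $rdk$, expanded by rules of $D$ down to level $rd(k-1)$. Its $b^d$ leaves correspond to the indices in $[b]^d$. For $k=0$, the tree $T$ is instead the derivation of one letter, and $\pi$ returns this letter. A rule takes $O(k+1)$ bits, and we pad the states of each level to a common length.

Let $g\colon\N\to\N$ be a computable function tending to infinity, to be chosen below. We put $((D',T'),i,(D,T))$ in $\Psi_k$ when:
\begin{enumerate}
\item both states are well formed;
\item some level-preserving map from the labels of $D$ to those of $D'$ sends each rule of $D$ to a rule of $D'$, and sends the root symbol of $T$ to the leaf of $T'$ of index $i$;
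\item the grammar $D'$ generates none of $u_1,\dots,u_{g(k)}$.
\end{enumerate}
The map in (2) leaves boxes, vectors, offsets and letters unchanged.

\smallskip
\emph{Conditions (C) and (S).} Take a derivation as in the statement. Give each block the rules used in its subtree, with renumbered labels, together with the top of this subtree. This is a run, since (3) holds by soundness. So (C) is satisfied.

In any run, (2) shows by induction that the root symbol of a block generates the pattern of that block in its own grammar. Moreover, whatever is generated by the grammar of a block is also generated by the grammars of all the enclosing blocks. By (3), a pattern on $[b^{k+1}]^d$ that has a run therefore carries none of $u_1,\dots,u_{g(k)}$ on a block. So (S) is satisfied.

\smallskip
\emph{Size of the circuits.} Condition (1) is checked rule by rule, with a bounded number of searches in $D$ and $D'$. For (2), guess the image of each rule of $D$. By sorting, check that these images belong to $D'$ and come from a single map on labels. Both conditions have circuits of size $b^{\beta k}(k+2)^{O(1)}$.

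For (3), let $U$ be the finite set of subpatterns of $u_1,\dots,u_{g(k)}$ on the boxes $B_\ell$, and let $\ell^*$ be the largest level that occurs in $U$. For each label $a$ of level $\ell\le\ell^*$, guess a set $F(a)$ of pairs $(o,u)$, where $\|o\|\le100\cdot2^\ell$ and $u\in U$ has domain $B_\ell$. Check that no pair involves one of $u_1,\dots,u_{g(k)}$. Check also that the sets are closed under the rules of $D'$, whenever the pattern produced lies in $U$. By induction on the level, closed sets contain every pair $(o,u)$ with $u\in U$ generated by $(a,o)$. Hence suitable sets exist exactly when (3) holds.

To implement this test, attach the sets to each occurrence of a label, and check their consistency by sorting. The length of the attached data and the cost of the closure test for one rule are bounded by a computable function of $g(k)$ alone. Choose $g$ to grow so slowly that they are $O(k+1)$.

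The relations $\Psi_k$ now have a computable sequence of circuits of size $b^{\beta k}(k+2)^{O(1)}=O(b^{\alpha k})$, and Proposition~\ref{prop:circuits} applies.
\end{proof}

\section{Characterization of the critical exponent for pattern complexity}\label{sec:patterns}

\subsection{Subshifts with few subpatterns}
We prove the positive part of Theorem~\ref{thm:criterion}. Let $X$ satisfy its hypothesis, and fix $x\in X$. None of the implied constants below depends on $x$.

Giving a label to every pattern of side $n$ would be too costly. We instead give labels to a few larger windows, each of which accounts for many translates. For words, the relation between $\max_nP_w(n)/n$ and the size of compressed representations is studied in \cite{KNP23}, and a two-dimensional version appears in \cite{CM23}. We borrow from these works the idea of counting first occurrences.

\subsubsection{Preliminary: markers}
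For $j\ge0$ and $p\in\Z^d$, let $W_j(p)$ be the window of radius $9\cdot2^j$ of $x$ around $p$, translated so that it is centered at $0$.

We need sites that are chosen consistently from their surroundings, even where $x$ is periodic. They play the role of the synchronizing sets of \cite{KK19}. The construction combines a color reduction in the manner of Linial \cite{Lin92} with the ruling set algorithm of \cite{AGLP89}.

\begin{lem}\label{lem:markers}
For each $j$, with $n=2^j$, there is a set $\Mk_j\subseteq\Z^d$ of \emph{markers} such that:
\begin{enumerate}
\item every site is within distance $n$ of a marker;
\item whether $p\in\Mk_j$ depends only on the window of radius $11n$ around $p$;
\item the markers $p$ in any cube of side $n$ have $O((j+1)^d)$ distinct windows $W_j(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Encode $W_j(p)$ injectively by an integer $0\le I(p)<|\A|^{(18n+1)^d}$. Let $q(p)$ be the least prime that divides none of the nonzero differences $I(p)-I(p')$ with $\|p-p'\|\le n$. These differences have $O(n^{2d})$ prime factors in total, so $q(p)$ is bounded by a polynomial in $n$.

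The \emph{color} of $p$ is the pair $(q(p),I(p)\bmod q(p))$. We write it with $h=O(j+1)$ bits. It depends only on the window of radius $10n$ around $p$. Two sites within distance $n$ that have the same color have the same window $W_j$.

Put $s=\lfloor n/h\rfloor$. Starting with all of $\Z^d$, perform $h$ rounds. In round $t$, delete each remaining site whose $t$th color bit is $1$ and which is within distance $s$ of a remaining site whose $t$th bit is $0$. Let $\Mk_j$ be the set of survivors.

A site deleted in some round is within distance $s$ of a site that survives that round. Since $hs\le n$, this gives (1). Each round increases the radius of dependence by at most $s$, which gives (2).

Two markers within distance $s$ agree on every color bit, so they have the same window. A cube of side $n$ is covered by $\lceil n/(s+1)\rceil^d\le h^d$ cubes of diameter $s$. This gives (3).
\end{proof}

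\begin{lem}\label{lem:counting}
There is $\beta_0<d-1$ with the following property. Let $N=2^k$, let $j\le k$, and let $U$ be a cube of side $7N$. Then the number $m$ of distinct windows $W_j(p)$ with $p\in\Mk_j\cap U$ is $O((k+1)^dN^{\beta_0})$.
\end{lem}

\begin{proof}
Put $n=2^j$. All windows of radius at most $12n$ centered in $U$ lie in a common cube of side $31N$. By the hypothesis on $X$, there are $O(n^dN^\alpha)$ distinct such windows of any given radius. In particular,
\begin{equation}\label{eq:small}
m=O(n^dN^\alpha).
\end{equation}

We now remove the factor $n^d$, at the price of a boundary term. Call $p\in U$ \emph{new} if no lexicographically smaller site of $U$ has the same window of radius $11n$. By Lemma~\ref{lem:markers}(2), each of the $m$ windows occurs at a new marker.

Partition $U$ into cubes of side $n$. Call such a cube \emph{busy} if it contains a new site, and \emph{inner} if its $n$-neighborhood is contained in $U$. Only $O((N/n)^{d-1})$ cubes are not inner.

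We claim that the sites of the busy inner cubes have pairwise distinct windows of radius $12n$. Suppose that two such sites $z'<z$ have the same window, and let $p$ be a new site in the cube of $z$. Then $p+z'-z$ lies in $U$, precedes $p$, and has the same window of radius $11n$ as $p$. This contradicts the choice of $p$.

Each cube has $n^d$ sites, so there are $O(N^\alpha)$ busy inner cubes. By Lemma~\ref{lem:markers}(3),
\begin{equation}\label{eq:large}
m=O\Bigl((j+1)^d\bigl(N^\alpha+(N/n)^{d-1}\bigr)\Bigr).
\end{equation}

Choose $0<\gamma<1$ with $\alpha+d\gamma<d-1$. Use \eqref{eq:small} when $n\le N^\gamma$, and \eqref{eq:large} otherwise. The lemma follows with $\beta_0=\max\{\alpha+d\gamma,\,(1-\gamma)(d-1)\}$.
\end{proof}

\subsubsection{Construction: the grammar of a configuration}
The \emph{scale} of a level $\ell$ is $j=\lceil\ell/d\rceil$, so that $B_\ell\subseteq[2^j]^d$. The labels of level $\ell$ are the pairs $(\ell,W_j(p))$ with $p\in\Mk_j$. We use offsets in the box
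\[ O_\ell=\{o\in\Z^d\mid o+B_\ell\subseteq[-3\cdot2^j,3\cdot2^j]^d\}. \]
The symbol $((\ell,W),o)$ is meant to generate the restriction of $W$ to $o+B_\ell$. We give each label $a=(\ell,W)$ a bounded number of rules, as follows.

\begin{itemize}
\item If $\ell=0$, take the rule $(a,\{o\})\to W_o$ for each $o\in O_0$.

\item If $\ell-1$ has the same scale as $\ell$, put $a'=(\ell-1,W)$ and take the rule
\[ (a,O_\ell)\to(a',0)(a',v_{\ell-1}). \]

\item Otherwise $B_{\ell-1}=[n]^d$ with $n=2^{j-1}$. Choose $p\in\Mk_j$ with $W_j(p)=W$, and partition $O_\ell$ into a bounded number of boxes $Q$ with sides at most $n$. For such a box and $\varepsilon\in\{0,1\}$, let $c_\varepsilon$ be the lowest corner of $Q+\varepsilon v_{\ell-1}$. Let $y_\varepsilon$ be the lexicographically first vector with $\|y_\varepsilon-c_\varepsilon\|\le n$ and $p+y_\varepsilon\in\Mk_{j-1}$. Take the rule
\[ (a,Q)\to(a_0,-y_0)(a_1,v_{\ell-1}-y_1),\qquad a_\varepsilon=\bigl(\ell-1,W_{j-1}(p+y_\varepsilon)\bigr). \]
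\end{itemize}

\begin{clm}\label{clm:rules}
The rules of the third kind do not depend on the choice of $p$, and they produce offsets in $O_{\ell-1}$.
\end{clm}

\begin{proof}
We have $\|c_\varepsilon\|\le6n$, so all candidates for $y_\varepsilon$ have norm at most $7n$. The window $W$ has radius $18n=7n+11n$. By Lemma~\ref{lem:markers}(2), it determines which candidates give markers. It also determines their windows $W_{j-1}$, which have radius $9n$.

For $o\in Q$, the box $o+\varepsilon v_{\ell-1}-y_\varepsilon+B_{\ell-1}$ is contained in $c_\varepsilon-y_\varepsilon+[2n]^d$, and hence in $[-n,3n]^d$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{thm:criterion}]
By induction on $\ell$, the symbol $((\ell,W_j(p)),o)$ with $o\in O_\ell$ generates exactly one pattern, namely the restriction of $x$ to $p+o+B_\ell$. Other symbols generate nothing. The grammar is therefore sound.

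Let $w\in\Lang_{2^K}(X)$, and choose $x$ so that it carries $w$ on $[2^K]^d$. Take $p\in\Mk_K$ with $\|p\|\le2^K$, and derive $w$ from the symbol $((dK,W_K(p)),-p)$. By Claim~\ref{clm:rules}, each rule can be computed at the marker where it is applied. So a node with domain $z+B_\ell$ has a symbol of the form $((\ell,W_j(p')),z-p')$, with $p'\in\Mk_j$ and $\|z-p'\|\le3\cdot2^j$.

Consider a node of level $dk$, whose domain is a cube of side $N=2^k$. All the markers used in its subtree lie in the concentric cube of side $7N$. The subtree has $dk+1$ levels, and each label has a bounded number of rules. By Lemma~\ref{lem:counting}, it uses $O((k+1)^{d+1}N^{\beta_0})$ distinct rules. Proposition~\ref{prop:grammars} applies with any $\beta\in(\beta_0,d-1)$.
\end{proof}

\subsection{Below the threshold}
The first item of the next corollary contains Theorem~\ref{thm:threshold}(1). It only counts patterns inside each configuration.

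\begin{cor}\label{cor:applications}
An effective $\Z^d$ subshift $X$ is sofic in each of the following cases.
\begin{enumerate}
\item There are $C$ and $c<d^2$ such that $P_x(n)\le Cn^c$ for all $x\in X$ and all $n$.
\item $X$ is linearly repetitive: for some integer $C$ and all $n$, every pattern of $\Lang_n(X)$ appears in every pattern of $\Lang_{Cn}(X)$.
\item For some $0\le\alpha<d-1$, the patterns of $\Lang_N(X)$ have $O(N^\alpha)$ letters different from a fixed blank letter.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) we may assume that $c\ge d$. For $w\in\Lang_N(X)$,
\[ P_w(n)\le\min(Cn^c,N^d)\le(Cn^c)^{d/c}(N^d)^{1-d/c}=C^{d/c}\,n^dN^{d-d^2/c}. \]
The exponent $d-d^2/c$ is smaller than $d-1$ exactly when $c<d^2$, so Theorem~\ref{thm:criterion} applies.

In case (2) we have $P_X(n)\le(Cn)^d$, and $d<d^2$. In case (3), each non-blank letter of $w$ lies in at most $n^d$ cubes of side $n$, so $P_w(n)=O(n^dN^\alpha)$.
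\end{proof}

For $d=2$, item (3) recovers the theorem of Destombes \cite{Des21}.

\subsection{At the threshold}\label{sec:counterexample}
We now prove Theorem~\ref{thm:threshold}(2). As in \cite{DR22}, we choose patterns that no SFT cover can recover from their boundary. To reach the exponent $d^2$, we store the information in the positions of isolated symbols. A cube of side $N=n^d$ contains $N^{d-1}$ cells of side $n$. Placing one symbol in each cell encodes about $N^{d-1}\log n$ bits, slightly more than the boundary can hold.

\subsubsection{Construction: the subshift \texorpdfstring{$X_*$}{X*}}
Enumerate computably all pairs $(Y_i,\pi_i)$, where $Y_i$ is a $\Z^d$ SFT given by adjacency rules on a nonempty alphabet $T_i$, and $\pi_i\colon T_i\to\{0,1\}$. Choose computably multiples $n_i$ of $3$ such that $n_i>3|T_i|^2$ and $n_{i+1}\ge2n_i$. Put $N_i=n_i^d$.

Divide $[N_i]^d$ into $N_i^{d-1}$ cells of side $n_i$. Let $\mathcal F_i$ be the set of binary patterns on $[N_i]^d$ with the following symbols $1$ and no others:
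\begin{itemize}
\item one at each of the two corners $0$ and $(N_i-1)\one$;
\item exactly one in the central subcube of side $n_i/3$ of each cell.
\end{itemize}
Then
\[ |\mathcal F_i|=(n_i/3)^{dN_i^{d-1}}>|T_i|^{2dN_i^{d-1}}. \]

The outermost layer of $[N_i]^d$ has at most $2dN_i^{d-1}$ sites. Consider each coloring of this layer that extends to a coloring of the cube obeying the rules of $Y_i$. Call its lexicographically first such extension \emph{canonical}. By the inequality above, we can compute a pattern $w_i\in\mathcal F_i$ that is not the image under $\pi_i$ of any canonical pattern.

Extend $w_i$ by symbols $0$ to a configuration $x_i$. Let $X_*$ be the closure of the set of translates of all the $x_i$.

\begin{clm}\label{clm:example}
The language of $X_*$ is decidable, and $P_{X_*}(n)=O(n^{d^2})$. Every configuration of $X_*$ with at least two symbols $1$ is a translate of some $x_i$.
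\end{clm}

\begin{proof}
Distinct symbols $1$ in $x_i$ are at distance at least $n_i/3$. A pattern of side $n$ with two symbols $1$ can therefore appear only in the finitely many $x_i$ with $n_i<3n$. All patterns with at most one symbol $1$ are admissible. This proves decidability, and also the last assertion, since each $x_i$ has finite support. As the $n_i$ grow at least geometrically,
\[ P_{X_*}(n)\le1+n^d+\sum_{n_i<3n}(n_i^d+n)^d=O(n^{d^2}+n^d\log n)=O(n^{d^2}).\qedhere \]
\end{proof}

\begin{clm}
The subshift $X_*$ is not sofic.
\end{clm}

\begin{proof}
Otherwise $X_*=\pi_i(Y_i)$ for some $i$. Take $y\in Y_i$ projecting to $x_i$, and replace its restriction to $[N_i]^d$ by the canonical pattern with the same outermost layer. The result is still in $Y_i$, so its projection $x'$ is in $X_*$.

The configuration $x'$ vanishes outside $[N_i]^d$ and has symbols $1$ at two opposite corners of this cube. By Claim~\ref{clm:example}, it is a translate of some $x_j$. Comparing the smallest boxes that contain the supports gives $x'=x_i$. So $w_i$ is the image of a canonical pattern, a contradiction.
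\end{proof}

This completes the proof of Theorem~\ref{thm:threshold}. The computation in Corollary~\ref{cor:applications}, with $c=d^2$, shows that $X_*$ satisfies the hypothesis of Theorem~\ref{thm:criterion} with $\alpha=d-1$. So Theorem~\ref{thm:criterion} is proved as well.

\section{Subshifts with few extender sets}\label{sec:extender}

Extender sets form a grammar by themselves. The reason is the replacement argument that gives the submultiplicativity of their number in \cite{CPV}.

\begin{clm}\label{clm:replacement}
Let $w=w_0\sqcup w_1$ and $w'=w'_0\sqcup w'_1$. Suppose that, for $\varepsilon=0,1$, the patterns $w_\varepsilon$ and $w'_\varepsilon$ have the same domain and the same extender set. Then $E_X(w)=E_X(w')$.
\end{clm}

\begin{proof}
In any configuration, replacing $w_0$ by $w'_0$ and then $w_1$ by $w'_1$ preserves both membership and non-membership in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extender}]
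We may assume that $c>0$. Take as labels of level $\ell$ the extender sets of $B_\ell$, and let all offsets and vectors be $0$. For each admissible letter, take the rule from its extender set to this letter. For each admissible pattern $w$ on $B_{\ell+1}$, with halves $w_0$ and $w_1$ translated to $B_\ell$, take the rule
\[ (E_X(w),\{0\})\to(E_X(w_0),0)(E_X(w_1),0). \]
Every admissible pattern on $B_\ell$ has a derivation. By Claim~\ref{clm:replacement} and induction, each label only generates patterns that have this label as their extender set. Labels are nonempty sets, so the grammar is sound.

By the same claim, a rule is determined by its right-hand side. A level of scale $j$ therefore has $O(n^{2c})$ rules, where $n=2^j$. In the subtree of a cube of side $N=2^k$, such a level has $O((N/n)^d)$ nodes. The number of distinct rules used at this level is thus at most a constant times
\[ \min\bigl(n^{2c},(N/n)^d\bigr)\le(n^{2c})^{\frac{d}{2c+d}}\bigl((N/n)^d\bigr)^{\frac{2c}{2c+d}}=N^{\frac{2cd}{2c+d}}. \]
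The last exponent is smaller than $d-1$ exactly when $2c<d(d-1)$. Summing over the $dk+1$ levels and applying Proposition~\ref{prop:grammars}, we conclude that $X$ is sofic.

Finally, $\Ext_{X_*}(n)\le P_{X_*}(n)=O(n^{d^2})$ for the non-sofic effective subshift $X_*$ of Section~\ref{sec:counterexample}.
\end{proof}

The proof loses a square because it counts pairs of extender sets. It also makes no use of offsets, since the extender set of a pattern need not determine its markers. We do not know whether the critical exponent for extender sets is also $d^2$.

\end{document}
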